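\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\hh}{\mathcal H^{n-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the global second-order $L^2$-estimate
in nonlinear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cianchi and Maz'ya proved that the field $a(|\nabla u|)\nabla u$ belongs to
$W^{1,2}(\Omega)$ whenever $u$ solves a Dirichlet or Neumann problem of
$p$-Laplace type with datum in $L^2(\Omega)$, and the curvatures of
$\partial\Omega$ are locally small in a Marcinkiewicz norm. A short proof of
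this theorem is given, in its full generality. Difference quotients are the
only tool from regularity theory, and no sequence of smooth domains
approximating $\Omega$ has to be constructed. The same argument covers convex
domains.
\end{abstract}

\section{Introduction}\label{intro}

In a smooth bounded domain, the $L^2$-norm of the Laplacian of a function that
vanishes on the boundary controls the $L^2$-norm of its whole Hessian. Two
integrations by parts show this, and leave a boundary integral in which the
domain enters through its curvatures; see \cite[Chapter 3]{Gr}.

Cianchi and Maz'ya \cite{CM} found the nonlinear version of this fact. For a
class of equations that includes
$$-\dv(|\nabla u|^{p-2}\nabla u)=f\quad\text{in }\Omega$$
for all $p\in(1,\infty)$, they showed that the field under the divergence,
often called the stress, lies in $W^{1,2}(\Omega)$ if $f\in L^2(\Omega)$. Their
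hypothesis on $\partial\Omega$ is essentially optimal. Their proof starts from
a pointwise inequality for $C^3$ functions. To apply it and pass to the limit,
they use the smoothness up to the boundary of solutions to regularized
problems, uniform $L^\infty$ and $C^{1,\alpha}$ bounds, capacitary trace
inequalities, the theory of $L^1$ data from \cite{CM17}, and an approximation
of $\Omega$ by smooth domains with controlled curvatures.

The algebraic part has since been simplified. Guarnotta and Mosconi \cite{GM}
reduced it to an elementary property of products of symmetric matrices, and
Miao, Peng and Zhou \cite{MPZ} gave another short argument for the
$p$-Laplacian. Antonini, Cianchi, Ciraolo, Farina and Maz'ya \cite{ACCFM}
worked with identities for vector fields, and extended the global theorem to
anisotropic operators. The proofs of the global theorem known to us still
approximate $\Omega$ as a whole by smooth domains. Keeping the curvatures under
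control in this process is delicate, and is the subject of a separate paper by
Antonini \cite{An}.

The proof offered here retains the matrix inequality of \cite{GM} and the
classical integration by parts, and simplifies the rest in three ways.

First, the boundary is smoothed in one chart at a time, while the operator is
still nondegenerate. After flattening, mollifying the graph only changes the
coefficients of an equation in a fixed cylinder, and the solutions converge by
strong monotonicity. The curvature hypothesis is preserved by convolution. The
mollified graphs, which are also the starting point of \cite{An}, never have to
be glued together.

Second, the solutions we differentiate need only be in $W^{2,2}$, a property
supplied by Nirenberg's difference quotients \cite{Ni}. No $C^{1,\alpha}$ bound
is needed in the limit either: the estimate itself makes the stresses converge
almost everywhere, and the gradient is a continuous function of the stress.

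Third, the lower-order term is removed by testing the equation with a single
truncation of the solution. Truncations are the usual test functions for $L^1$
data \cite{BBGGPV}, but no estimate from that theory is required.

A local comparison problem near the boundary is also used by Li
\cite[Proposition 2.2]{Li}. There the boundary is smooth and convex, the
operator is what is regularized, and $C^{1,\alpha}$ and Schauder theory are
invoked. The interior estimate for generalized local solutions, a separate
result of \cite{CM}, is not discussed in this paper.

\section{Main results}\label{results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set, and let
$f\in L^2(\Omega)$. We consider the Dirichlet problem
\begin{equation}\label{dir}
-\dv(a(|\nabla u|)\nabla u)=f\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega,
\end{equation}
and, when $\int_\Omega f\,dx=0$, the Neumann problem
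\begin{equation}\label{neu}
-\dv(a(|\nabla u|)\nabla u)=f\quad\text{in }\Omega,\qquad
\frac{\partial u}{\partial\nu}=0\quad\text{on }\partial\Omega.
\end{equation}
Throughout, $a\in C^1(0,\infty)$ is positive and
\begin{equation}\label{indices}
-1<i_a:=\inf_{t>0}\frac{ta'(t)}{a(t)}\le
s_a:=\sup_{t>0}\frac{ta'(t)}{a(t)}<\infty.
\end{equation}
Solutions are meant in the generalized sense of \cite{CM}, recalled in
Section \ref{global}. Both theorems below are due to Cianchi and Maz'ya. We
state the simpler one first.

\begin{theorem}\label{convex}{\bf [Convex domains]}
Let $\Omega$ be convex, and let $u$ be a generalized solution to \eqref{dir} or
\eqref{neu}. Then $a(|\nabla u|)\nabla u\in W^{1,2}(\Omega)$, and
\begin{equation}\label{estimate}
n^{-1/2}\|f\|_{L^2(\Omega)}\le\|a(|\nabla u|)\nabla u\|_{W^{1,2}(\Omega)}
\le C\|f\|_{L^2(\Omega)}
\end{equation}
with $C=C(\Omega,i_a,s_a)$.
\end{theorem}

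The main theorem involves a Marcinkiewicz norm. Set $\gamma(0)=0$ and, for
$s>0$,
$$\gamma(s)=s^{\frac{n-2}{n-1}}\quad\text{if }n\ge3,\qquad
\gamma(s)=\frac1{\log(1+1/s)}\quad\text{if }n=2.$$
The function $\gamma(s)$ increases, and $\gamma(s)/s$ decreases. If $G$ is a
measurable subset of $\partial\Omega$ or of $\R^{n-1}$, define
\begin{equation}\label{norm}
\|g\|_{X(G)}=\sup_{E\subset G,\ \hh(E)>0}\
\frac1{\gamma(\hh(E))}\int_E|g|\,d\hh .
\end{equation}
The supremum of $\int_E|g|$ over sets of measure $s$ is $\int_0^sg^*$, where
$g^*$ is the decreasing rearrangement. Thus \eqref{norm} is the norm of
$L^{n-1,\infty}$ if $n\ge3$, and of $L^{1,\infty}\log L$ if $n=2$. In the
latter case \cite{CM} has $\log(1+C/s)$, with a fixed $C$, in place of
$\log(1+1/s)$. The ratio of the two tends to $1$ as $s\to0$, so the limit in
\eqref{small} below is the same.

We say that $\Omega$ is a Lipschitz domain with constant $L$ if, near each
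boundary point and in suitable orthogonal coordinates, it is the region above
the graph of an $L$-Lipschitz function. We write $\partial\Omega\in W^2X$ if
these functions have weak second derivatives in $X$, and then denote by $\B$
the weak second fundamental form of $\partial\Omega$.

\begin{theorem}\label{main}{\bf [Minimally regular domains]}
There is a constant $c=c(n,L,i_a,s_a)>0$ with the following property. Let
$\Omega$ be a Lipschitz domain with constant $L$, such that
$\partial\Omega\in W^2X$ and
\begin{equation}\label{small}
\lim_{\rho\to0^+}\ \sup_{x\in\partial\Omega}
\|\B\|_{X(\partial\Omega\cap B_\rho(x))}<c.
\end{equation}
If $u$ is a generalized solution to \eqref{dir} or \eqref{neu}, then
$a(|\nabla u|)\nabla u\in W^{1,2}(\Omega)$, and \eqref{estimate} holds with
$C=C(\Omega,i_a,s_a)$.
\end{theorem}

\begin{remark}
The proof yields
$c=c(n)(1+L)^{-6}\min\{1,1+i_a\}/\max\{1,1+s_a\}$. In \cite{CM} the threshold
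is also allowed to depend on the diameter of $\Omega$.
\end{remark}

\begin{remark}
Only a lower bound for the Hessians of the boundary charts is used, namely
\eqref{chart}. This is why one argument proves both theorems.
\end{remark}

\section{An integral inequality}\label{integral}

This section contains the inequality through which the curvatures enter. It
concerns arbitrary vector fields in a boundary chart.

Write $y=(y',y_n)$, and let $B'_r$ be the ball of radius $r$ about the origin
in $\R^{n-1}$. Given $r\in(0,\frac12]$, set
$$Q=B'_r\times(0,r),\qquad\Sigma=B'_r\times\{0\}.$$
A function on $\overline Q$ is called \emph{localized} if its support is a
compact subset of $Q\cup\Sigma$. With an $L$-Lipschitz function $\phi$ on
$B'_r$ we associate the volume-preserving bi-Lipschitz map
$\Phi(y)=(y',y_n+\phi(y'))$, and we define
$$N=(\nabla\phi,-1),\qquad Mz=z-z_n(\nabla\phi,0)\ \ (z\in\R^n),\qquad
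Dv=M\nabla v.$$
Thus $N$ is an outer normal to $\Phi(Q)$ along the graph of $\phi$, and $D$ is
the ordinary gradient in the variable $x=\Phi(y)$. The operator norms of $M$
and $M^{-1}$ are at most $1+L$. For a vector field $W$, we denote by $DW$ the
matrix $(D_jW_i)$, and by $|DW|$ its Euclidean norm.

\begin{lemma}\label{key}
Let $\phi\in C^\infty(\overline{B'_r})$ satisfy $|\nabla\phi|\le L$ and
$\nabla^2\phi\ge-\mu I$, where $0\le\mu\in X(B'_r)$. Let
$W\in W^{1,2}(Q;\R^n)$ be localized, and let its trace on $\Sigma$ be either
a.e.\ parallel to $N$, or a.e.\ orthogonal to $N$. Then
\begin{equation}\label{keyineq}
\int_Q\tr\big((DW)^2\big)\,dy\le\int_Q(\tr DW)^2\,dy
+C_0(1+L)^2\|\mu\|_{X(B'_r)}\int_Q|DW|^2\,dy,
\end{equation}
where $C_0=C_0(n)$.
\end{lemma}

\begin{proof}
Let $\Pi(y)$ be the orthogonal projection onto $\R N$ in the first case, and
onto $N^\perp$ in the second. It is smooth in $\overline Q$, and
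$(I-\Pi)W\in W^{1,2}_0(Q;\R^n)$. Choose smooth localized fields $W_j\to W$, and
fields $Z_j\in C_0^\infty(Q;\R^n)$ with $Z_j\to(I-\Pi)W$, in $W^{1,2}(Q)$. Then
$\Pi W_j+Z_j\to W$. We may therefore assume that $W$ is smooth, and that
$W=\Pi W$ in a neighborhood of $\Sigma$.

We now carry out a classical computation (cf.\ \cite[Section 3.1.1]{Gr}) in the
variable $x$. The field $J(W)=W\dv W-(W\cdot\nabla)W$ has divergence
$(\dv W)^2-\tr((\nabla W)^2)$. Hence
\begin{equation}\label{green}
\int_Q\Big[(\tr DW)^2-\tr\big((DW)^2\big)\Big]\,dy
=\int_{B'_r}(J(W)\cdot N)(x',\phi(x'))\,dx'.
\end{equation}
If $W\cdot N=0$ near the graph, then, with $W=(W',W_n)$,
$$J(W)\cdot N=-N\cdot(W\cdot\nabla)W=W\cdot(W\cdot\nabla)N
=\nabla^2\phi\,W'\cdot W'\ge-\mu|W|^2.$$
If $W=\theta N$ near the graph, the derivatives of the scalar $\theta$ cancel,
so that $J(W)=\theta^2J(N)$ and
$$J(W)\cdot N=\theta^2\big(|N|^2\Delta\phi-\nabla^2\phi\,\nabla\phi\cdot\nabla\phi\big)
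=|W|^2\tr(G\,\nabla^2\phi)\ge-(n-1)\mu|W|^2.$$
Here $G=I-|N|^{-2}\nabla\phi\otimes\nabla\phi$, and we have used $0\le G\le I$.
In both cases \eqref{green} is bounded below by
$-(n-1)\int_\Sigma\mu|W|^2\,dy'$. Since $|\nabla_y|W||\le(1+L)|DW|$, it remains
to apply the next lemma to $v=|W|$.
\end{proof}

The following trace inequality is known, and its proof is Maz'ya's truncation
argument \cite[Chapter 2]{Ma}. We include it in a form that treats all
dimensions together.

\begin{lemma}\label{trace}
If $0\le\mu\in X(B'_r)$, and $v\ge0$ is Lipschitz and localized, then
$$\int_\Sigma\mu\,v^2\,dy'\le C(n)\|\mu\|_{X(B'_r)}\int_Q|\nabla v|^2\,dy.$$
\end{lemma}

\begin{proof}
Extend $v$ by zero to the half-space $\R^n_+$, and let $w=v(\cdot,0)$. We first
show that
\begin{equation}\label{level}
\gamma(|\{w\ge1\}|)\le C\int_Q|\nabla v|^2\,dy.
\end{equation}
Let $E=\{w\ge1\}$ and $s=|E|$. Then $s\le|B'_r|\le1$, and we may assume $s>0$.
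The unitary Fourier transform of $\chi_E$ satisfies $|\widehat\chi_E|\le s$ and
$\int|\widehat\chi_E|^2=s$. With $R=s^{-1/(n-1)}$, this gives
$$\|\chi_E\|_{H^{-1/2}}^2
=\int_{\R^{n-1}}\frac{|\widehat\chi_E(\zeta)|^2}{1+|\zeta|}\,d\zeta
\le s^2\int_{|\zeta|<R}\frac{d\zeta}{1+|\zeta|}+\frac sR
\le\frac{Cs^2}{\gamma(s)}.$$
The trace theorem $W^{1,2}(\R^n_+)\to H^{1/2}(\R^{n-1})$ and the Poincar\'e
inequality in $y_n$ give $\|w\|_{H^{1/2}}\le C\|\nabla v\|_{L^2(Q)}$. Since
$s\le\int_Ew\le\|w\|_{H^{1/2}}\|\chi_E\|_{H^{-1/2}}$, inequality \eqref{level}
follows.

Now apply \eqref{level} to $\min\{(2^{1-k}v-1)_+,1\}$ for each $k\in\mathbb Z$.
With $K=\|\mu\|_{X(B'_r)}$,
\begin{align*}
\int_{B'_r}\mu\,w^2\,dy'
&\le\sum_k4^{k+1}\int_{\{w\ge2^k\}}\mu\,dy'
\le K\sum_k4^{k+1}\gamma(|\{w\ge2^k\}|)\\
&\le16\,CK\sum_k\int_{\{2^{k-1}<v<2^k\}}|\nabla v|^2\,dy
\le16\,CK\int_Q|\nabla v|^2\,dy.\qedhere
\end{align*}
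\end{proof}

\section{Global estimates}\label{global}

We first fix some notation and recall the notions of solution. Set
$$\lambda=\min\{1,1+i_a\},\qquad\Lambda=\max\{1,1+s_a\},\qquad
\kappa=\lambda/\Lambda.$$
Let $b(t)=ta(t)$ and $\A(z)=a(|z|)z$, with $b(0)=0$ and $\A(0)=0$. By
\eqref{indices},
\begin{equation}\label{ell}
\lambda\le\frac{tb'(t)}{b(t)}=1+\frac{ta'(t)}{a(t)}\le\Lambda
\qquad\text{for }t>0.
\end{equation}
Consequently, $b$ is an increasing homeomorphism of $[0,\infty)$, the map $\A$
is a homeomorphism of $\R^n$, and
\begin{equation}\label{coercive}
\A(z)\cdot z\ge a(1)\big(|z|^{1+\lambda}-1\big)\qquad\text{for }z\in\R^n.
\end{equation}

The energy space consists of the functions $u$ with
$\int_\Omega\A(\nabla u)\cdot\nabla u\,dx<\infty$ that belong to
$W^{1,1}_0(\Omega)$ for problem \eqref{dir}, and to $W^{1,1}(\Omega)$ for
problem \eqref{neu}. A \emph{weak solution} is a function $u$ in this space
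such that
\begin{equation}\label{weak}
\int_\Omega\A(\nabla u)\cdot\nabla\psi\,dx=\int_\Omega f\psi\,dx
\end{equation}
for all $\psi$ in the same space. The energy space is the Orlicz--Sobolev space
of the doubling Young function $\int_0^tb$ on a Lipschitz domain, so that
$C_0^\infty(\Omega)$, respectively $C^\infty(\overline\Omega)$, is dense in it
\cite{DT,Go}. It is thus enough to check \eqref{weak} for these smooth $\psi$.
The gradient of a weak solution is unique, since $\A$ is strictly monotone.

Let $T_t(s)=\max\{-t,\min\{s,t\}\}$. If $u:\Omega\to\R$ is such that
$T_t(u)\in W^{1,1}(\Omega)$ for all $t>0$, then $\nabla u$ denotes the field
determined by $\nabla T_t(u)=\chi_{\{|u|<t\}}\nabla u$. Such a function, with
$T_t(u)\in W^{1,1}_0(\Omega)$ in the Dirichlet case, is a \emph{generalized
solution} if:
\begin{itemize}
\item[(i)] $\A(\nabla u)\in L^1(\Omega)$, and \eqref{weak} holds for smooth
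$\psi$ as above;
\item[(ii)] $u$ is the a.e.\ limit of weak solutions $u_k$ whose data
$f_k\in C_0^\infty(\Omega)$, of zero mean in the Neumann case, converge to $f$
in $L^2(\Omega)$.
\end{itemize}
It is shown in \cite{CM17} that a generalized solution exists and is unique, up
to an additive constant for \eqref{neu}. This fact is not used below.

\begin{proof}[Proof of Theorem \ref{main}]
The two boundary conditions are treated together. Put $\ell=1+L$ and
$c=\kappa/(4C_0\ell^6)$, with $C_0$ as in Lemma \ref{key}.

We begin by expressing \eqref{small} in a chart. Given $x_0\in\partial\Omega$,
choose coordinates with origin $x_0$, a radius $r\in(0,\frac12]$ and an
$L$-Lipschitz function $\phi$ on $B'_{2r}$, with $\phi(0)=0$, such that
$\Omega$ agrees with $\{x_n>\phi(x')\}$ in
$\{|x'|<2r,\ |x_n-\phi(x')|<2r\}$. If $r$ is small enough, there is a function
$\mu\ge0$ such that
\begin{equation}\label{chart}
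\nabla^2\phi\ge-\mu I\ \text{ in }\mathcal D'(B'_{2r}),\qquad
C_0\ell^2\|\mu\|_{X(B'_{2r})}\le\kappa/4.
\end{equation}
Indeed, $|\nabla^2\phi\,\eta\cdot\eta|=|N|\,|\B(\tau,\tau)|$ for
$\eta\in\R^{n-1}$ and $\tau=(\eta,\nabla\phi\cdot\eta)$. Hence the first
inequality holds with $\mu(x')=\ell^3|\B(x',\phi(x'))|$. The graph $\widehat E$
of $\phi$ over a set $E\subset B'_{2r}$ has measure at most $\ell|E|$. For
small $r$, assumption \eqref{small} therefore gives
$$\int_E\mu\,dx'\le\ell^3\int_{\widehat E}|\B|\,d\hh
\le\ell^3c\,\gamma(\ell|E|)\le\ell^4c\,\gamma(|E|),$$
which is the second inequality. From now on we use only that $\Omega$ is a
Lipschitz domain with a chart satisfying \eqref{chart} at each boundary point.

In Steps 1--3 we assume, besides \eqref{ell}, that
\begin{equation}\label{nondeg}
a\in C^1[0,\infty)\qquad\text{and}\qquad0<\inf a\le\sup a<\infty.
\end{equation}
Then $\A\in C^1(\R^n)$, and $\nabla\A(z)=a(|z|)I+a'(|z|)\,z\otimes z/|z|$ is
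symmetric, with eigenvalues in $[\lambda a(|z|),\Lambda a(|z|)]$. In
particular, $\A$ is Lipschitz and strongly monotone, and the energy space is
$W^{1,2}_0(\Omega)$ or $W^{1,2}(\Omega)$.

\medskip\noindent
\emph{Step 1. A smooth chart.} Let $\phi$ and $\mu$ be as in Lemma \ref{key},
with $C_0\ell^2\|\mu\|_{X(B'_r)}\le\kappa/4$. Denote by $Y$ the space of
functions in $W^{1,2}(Q)$ that vanish on $\partial Q$ in the Dirichlet case,
and on $\partial Q\setminus\Sigma$ in the Neumann case. Set
$F(y',z)=M^T\A(Mz)$. Suppose that $g\in L^2(Q)$ and $v\in W^{1,2}(Q)$ satisfy
\begin{equation}\label{local}
\int_QF(y',\nabla v)\cdot\nabla\psi\,dy=\int_Qg\psi\,dy
\qquad\text{for all }\psi\in Y,
\end{equation}
and that $v=0$ on $\Sigma$ in the Dirichlet case. We claim that $U=\A(Dv)$
satisfies
\begin{equation}\label{localest}
\|\nabla(\xi U)\|_{L^2(Q)}\le
C(n,\kappa,L,\xi)\big(\|g\|_{L^2(Q)}+\|U\|_{L^2(Q)}\big)
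\end{equation}
for every localized $\xi\in C^\infty(\overline Q)$.

Let us first check that $v\in W^{2,2}(Q')$ for each
$Q'=B'_{r'}\times(0,r')$ with $r'<r$. In this paragraph constants may depend on
$a$, $\phi$ and $\xi$. The map $F$ is Lipschitz and strongly monotone in $z$,
and $|\nabla_{y'}F|\le C|z|$. Let $\Delta_h$ be a difference quotient in a
direction $e_i$ with $i<n$. The test function
$\psi=-\Delta_{-h}(\xi^2\Delta_hv)$ shows that
$I_h=\|\xi\Delta_h\nabla v\|_{L^2(Q)}$ obeys
$$I_h^2\le C\big(\|\nabla v\|_{L^2(Q)}+\|g\|_{L^2(Q)}\big)
\big(I_h+\|\nabla v\|_{L^2(Q)}\big).$$
Thus $I_h$ stays bounded as $h\to0$. Hence
$\nabla'v=(\partial_1v,\dots,\partial_{n-1}v)$ lies in $W^{1,2}(Q')$. In the
Dirichlet case it has zero trace on $\Sigma$, as the difference quotients do.
It also follows that $S=F(y',\nabla v)$ has $\partial_iS\in L^2(Q')$ for $i<n$.
By the equation, $\partial_nS_n=-g-\sum_{i<n}\partial_iS_i\in L^2(Q')$.
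Finally, $\partial F_n/\partial z_n$ is bounded away from zero, and $F$ does
not depend on $y_n$. So difference quotients in the direction $e_n$ satisfy
$|\Delta_h\partial_nv|\le C(|\Delta_hS_n|+|\Delta_h\nabla'v|)$, and
$\partial_n^2v\in L^2(Q')$.

Therefore $U\in W^{1,2}(Q')$ and $\tr DU=-g$. On $\Sigma$, in the Dirichlet
case, $Dv=-(\partial_nv)N$, so that $U$ is parallel to $N$. In the Neumann
case, \eqref{local} gives $U\cdot N=-S_n=0$ on $\Sigma$. Hence Lemma \ref{key}
applies to $W=\xi U$.

Next we use the matrix inequality of \cite{GM}, in the following form. We have
$DU=PH$, where $P=\nabla\A(Dv)$ and $H$ is the Hessian of $v$ in the variable
$x$. In an orthonormal basis where $P={\rm diag}(p_1,\dots,p_n)$, the symmetry
of $H$ and the bounds $p_j\ge\kappa p_i>0$ yield
$$\tr\big((DU)^2\big)=\sum_{i,j}p_ip_jH_{ij}^2
\ge\kappa\sum_{i,j}p_i^2H_{ij}^2=\kappa|DU|^2.$$
Since $DW=\xi DU+U\otimes D\xi$, Young's inequality turns this into
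$$\tr\big((DW)^2\big)\ge\tfrac\kappa2|DW|^2-C(\kappa)|U|^2|D\xi|^2.$$
On inserting this bound into \eqref{keyineq}, we obtain
$$\frac\kappa4\int_Q|DW|^2\,dy\le\int_Q(U\cdot D\xi-\xi g)^2\,dy
+C(\kappa)\int_Q|U|^2|D\xi|^2\,dy,$$
which proves \eqref{localest}.

If $\xi\in C_0^\infty(Q)$, the same argument works with sets
$Q'\subset\subset Q$, and $W$ has zero trace. In this case \eqref{localest}
requires no boundary condition, and \eqref{local} is needed only for
$\psi\in W^{1,2}_0(Q)$.

\medskip\noindent
\emph{Step 2. Mollification of one chart.} Let $u$ be a weak solution to
\eqref{dir} or \eqref{neu}, and let $V=\A(\nabla u)$. We show that
$V\in W^{1,2}(\Omega)$ and
\begin{equation}\label{lower}
\|\nabla V\|_{L^2(\Omega)}\le
C(\Omega,\kappa)\big(\|f\|_{L^2(\Omega)}+\|V\|_{L^2(\Omega)}\big).
\end{equation}

Fix $x_0\in\partial\Omega$ and a chart satisfying \eqref{chart}. Then
$v=u\circ\Phi$ solves \eqref{local} with $g=f\circ\Phi$. For $0<\delta<r$, let
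$\phi_\delta$ and $\mu_\delta$ be the convolutions of $\phi$ and $\mu$ with a
standard mollifier supported in $B'_\delta$. On $B'_r$,
$$|\nabla\phi_\delta|\le L,\qquad\nabla^2\phi_\delta\ge-\mu_\delta I,\qquad
\|\mu_\delta\|_{X(B'_r)}\le\|\mu\|_{X(B'_{2r})}.$$
The last inequality holds because $\int_E\mu_\delta$ is an average of integrals
of $\mu$ over translates of $E$.

Define $M_\delta$ and $F_\delta$ with $\phi_\delta$ in place of $\phi$. The
maps $F_\delta$ are Lipschitz and strongly monotone in $z$, uniformly in
$\delta$. Hence there is a unique $v_\delta\in v+Y$ that solves \eqref{local}
with $F_\delta$ in place of $F$. Testing both equations with $v_\delta-v$ gives
\begin{align*}
\alpha\int_Q|\nabla(v_\delta-v)|^2\,dy
&\le\int_Q\big(F_\delta(y',\nabla v_\delta)-F_\delta(y',\nabla v)\big)
\cdot\nabla(v_\delta-v)\,dy\\
&=\int_Q\big(F(y',\nabla v)-F_\delta(y',\nabla v)\big)
\cdot\nabla(v_\delta-v)\,dy,
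\end{align*}
with $\alpha>0$ independent of $\delta$. Since
$\nabla\phi_\delta\to\nabla\phi$ a.e., dominated convergence shows that
$F_\delta(y',\nabla v)\to F(y',\nabla v)$ in $L^2(Q)$. Thus
$\nabla v_\delta\to\nabla v$, and
$U_\delta:=\A(M_\delta\nabla v_\delta)\to V\circ\Phi$, in $L^2(Q)$.

By Step 1, $U_\delta$ satisfies \eqref{localest} with a constant independent of
$\delta$. By weak compactness, so does $V\circ\Phi$. Take $\xi=1$ near the
origin. Since $\Phi$ is bi-Lipschitz, we find a neighborhood $O$ of $x_0$,
depending only on the chart, such that $V\in W^{1,2}(\Omega\cap O)$ and
$\|\nabla V\|_{L^2(\Omega\cap O)}$ is bounded as in \eqref{lower}. The same
holds at an interior point $x_0$, by the last paragraph of Step 1 with $\phi=0$
and a cylinder $Q\subset\Omega$ around $x_0$. Finitely many such neighborhoods
cover $\overline\Omega$, and \eqref{lower} follows.

\medskip\noindent
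\emph{Step 3. The lower-order term.} We improve \eqref{lower} to
\begin{equation}\label{upper}
\|\A(\nabla u)\|_{W^{1,2}(\Omega)}\le C(\Omega,\kappa)\|f\|_{L^2(\Omega)}.
\end{equation}
We may assume $f\ne0$. By Rellich's theorem, for each $\eta>0$ one has
$\|V\|_{L^2}\le\eta\|\nabla V\|_{L^2}+C(\Omega,\eta)\|V\|_{L^1}$. As in
\cite{CM}, this and \eqref{lower} give
\begin{equation}\label{L1}
\|V\|_{W^{1,2}(\Omega)}\le C_1\big(\|f\|_{L^2(\Omega)}+\|V\|_{L^1(\Omega)}\big),
\qquad C_1=C_1(\Omega,\kappa).
\end{equation}

In the Neumann case, normalize $u$ to have median zero. The Poincar\'e
inequality $\|w\|_{L^1(\Omega)}\le C_P\|\nabla w\|_{L^1(\Omega)}$ holds, with
$C_P=C_P(\Omega)$, for functions with zero trace or median zero. In either
case it applies to $u$ and to its truncations. Given $\sigma\in(0,|\Omega|)$,
choose $t\ge0$ such that
$$|\{|u|>t\}|\le\sigma\le|\{|u|\ge t\}|,$$
and set $E=\{|u|\le t\}$ and $m=C_P\|f\|_{L^1(\Omega)}/\sigma$. Then
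$\sigma t\le\|T_t(u)\|_{L^1(\Omega)}\le C_P\int_E|\nabla u|\,dx$. The test
function $T_t(u)$ in \eqref{weak} therefore yields
$$\int_Eb(|\nabla u|)|\nabla u|\,dx\le t\|f\|_{L^1(\Omega)}
\le m\int_E|\nabla u|\,dx.$$
As $b$ is increasing, $(b(s)-m)(s-b^{-1}(m))\ge0$ for all $s\ge0$. Hence
$$b^{-1}(m)\int_E\big(b(|\nabla u|)-m\big)\,dx
\le\int_E\big(b(|\nabla u|)-m\big)|\nabla u|\,dx\le0,$$
that is, $\int_E|V|\,dx\le m|E|$. Since $|\Omega\setminus E|\le\sigma$,
$$\|V\|_{L^1(\Omega)}\le C_P|\Omega|\sigma^{-1}\|f\|_{L^1(\Omega)}
+\sigma^{1/2}\|V\|_{L^2(\Omega)}.$$
Choosing $\sigma$ with $C_1\sigma^{1/2}\le\frac12$, we deduce \eqref{upper}
from \eqref{L1}.

\medskip\noindent
\emph{Step 4. General $a$.} We drop \eqref{nondeg}, and prove \eqref{upper} for
a weak solution $u$ with $f\in C_0^\infty(\Omega)$. For $\varepsilon\in(0,1)$
we use a variant of the regularization in \cite{CM14}:
$$a_\varepsilon=a\circ h_\varepsilon,\qquad
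h_\varepsilon(t)=\frac{\varepsilon+t}{1+\varepsilon t}.$$
One has $\varepsilon\le h_\varepsilon\le1/\varepsilon$,
$0\le th_\varepsilon'/h_\varepsilon\le1$ and $h_\varepsilon(1)=1$. So
$a_\varepsilon$ satisfies \eqref{nondeg}, and the associated $b_\varepsilon$
and $\A_\varepsilon$ satisfy \eqref{ell} and \eqref{coercive} with the same
$\lambda$, $\Lambda$ and $a(1)$. As $\varepsilon\to0$, the increasing
homeomorphisms $b_\varepsilon$ converge pointwise to $b$. Hence
$b_\varepsilon^{-1}\to b^{-1}$ and $\A_\varepsilon^{-1}\to\A^{-1}$ locally
uniformly.

Let $u_\varepsilon$ be the weak solution for $a_\varepsilon$ and $f$, with
median zero in the Neumann case. By Step 3, the fields
$V_\varepsilon=\A_\varepsilon(\nabla u_\varepsilon)$ obey \eqref{upper}
uniformly in $\varepsilon$. Moreover,
$$a(1)\int_\Omega\big(|\nabla u_\varepsilon|^{1+\lambda}-1\big)\,dx
\le\int_\Omega V_\varepsilon\cdot\nabla u_\varepsilon\,dx
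=\int_\Omega fu_\varepsilon\,dx
\le C_P\|f\|_{L^\infty(\Omega)}\|\nabla u_\varepsilon\|_{L^1(\Omega)}.$$
Thus $u_\varepsilon$ is bounded in $W^{1,1+\lambda}(\Omega)$, and the energies
$\int_\Omega V_\varepsilon\cdot\nabla u_\varepsilon\,dx$ are bounded. Along a
sequence $\varepsilon\to0$, we have $u_\varepsilon\to w$ weakly in
$W^{1,1+\lambda}(\Omega)$, and $V_\varepsilon\to V$ weakly in
$W^{1,2}(\Omega)$ and a.e. It follows that
$\nabla u_\varepsilon=\A_\varepsilon^{-1}(V_\varepsilon)\to\A^{-1}(V)$ a.e.
Weak and a.e.\ limits agree, whence $V=\A(\nabla w)$.

The function $w$ has finite energy by Fatou's lemma, has zero trace in the
Dirichlet case, and satisfies \eqref{weak} for smooth $\psi$. It is therefore a
weak solution. So $\nabla w=\nabla u$, and \eqref{upper} follows by lower
semicontinuity.

\medskip\noindent
\emph{Step 5. General $f$.} Let $u$ be a generalized solution, and let $u_k$
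and $f_k$ be as in (ii). By Step 4, a subsequence of $\A(\nabla u_k)$ converges
weakly in $W^{1,2}(\Omega)$ and a.e.\ to a field $V$ with
$\|V\|_{W^{1,2}(\Omega)}\le C(\Omega,\kappa)\|f\|_{L^2(\Omega)}$. Hence
$\nabla u_k\to\A^{-1}(V)$ a.e.

Fix $t>0$. Testing the equation for $u_k$ with $T_t(u_k)$, and using
\eqref{coercive}, shows that $T_t(u_k)$ is bounded in
$W^{1,1+\lambda}(\Omega)$. It thus converges weakly to $T_t(u)$. On the other
hand, $\nabla T_t(u_k)\to\A^{-1}(V)$ a.e.\ in $\{|u|<t\}$. Therefore
$\nabla u=\A^{-1}(V)$ a.e.\ in this set. Since $t$ is arbitrary,
$\A(\nabla u)=V$, and the upper bound in \eqref{estimate} is proved. The lower
bound holds because $|f|=|\dv V|\le\sqrt n\,|\nabla V|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
A bounded convex open set is a Lipschitz domain whose charts $\phi$ are convex.
Hence \eqref{chart} holds with $\mu=0$, and Steps 1--5 apply without change.
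\end{proof}

\end{document}
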